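\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathscr L}
\newcommand{\EE}{\mathscr E}
\newcommand{\one}{\mathbf 1}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Int}{Int}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Lagrangian spheres and toric Calabi-Yau manifolds]{On the Floer cohomology of Lagrangian spheres in mirrors of toric Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

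\begin{abstract}
Let $\check X$ be a toric Calabi-Yau manifold or orbifold of any dimension $n\ge2$, and let $X=\{xy=h(z)\}$ be its mirror, with the standard symplectic form. To each line bundle on a compact toric divisor of $\check X$ we attach a Lagrangian sphere in $X$. We prove that the Floer cohomology of such a sphere with any other one, or with a Lagrangian section, is isomorphic to the corresponding $\Ext$ group on $\check X$, in each degree and over $\Z$. For $n=3$ the correspondence is the one proposed by Gross and Matessi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mirror of a toric Calabi-Yau manifold $\check X$ is an affine conic bundle $X$ over an algebraic torus. In dimension three, Gross and Matessi \cite{GM} attached a Lagrangian section to each line bundle on $\check X$, and a Lagrangian sphere to each line bundle on a compact toric divisor. They conjectured that this assignment comes from an embedding of categories \cite[Conjectures 3.16 and 7.1]{GM}. Their main evidence \cite[Theorem 7.4]{GM} expresses the cohomology of the line bundle on the divisor through the winding numbers of a polygon associated to the sphere. They expected these numbers to compute Floer cohomology with the zero section, and sketched a proof for strictly convex or concave support functions. Their Lagrangians lie in a symplectic manifold which is glued from local models and is homeomorphic to $X$.

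In this article we construct the Lagrangians in $X$ itself, in every dimension. We then compute all their Floer cohomology groups in which at least one argument is a sphere, with no convexity hypothesis, and find the groups predicted by mirror symmetry.

\subsection{Local mirror symmetry}
Let $N\cong\Z^d$, with $d=n-1\ge1$, and let $M$ be the dual lattice. Fix a finite set $A\subset N$ whose convex hull $P$ has dimension $d$, a triangulation $\T$ of $P$ with vertex set $A$, and a function $\nu:A\to\R$ whose piecewise affine extension is strictly convex for $\T$. The cones over $\T$, with generators $(1,\alpha)$, define a smooth toric Deligne-Mumford stack $V$ over $\Z$. It is a variety when $\T$ is unimodular. Put $\check X=V-\{z^{(1,0)}=1\}$. Each $\alpha\in A$ gives a toric divisor $D_\alpha$, which is compact when $\alpha\in\Int P$. The mirror is
\[
X=\Big\{(x,y,z)\in\C^2\times(M\otimes\C^*)\ \Big|\ xy=\sum_{\alpha\in A}t^{\nu(\alpha)}z^\alpha\Big\},
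\]
for small $t>0$, with the restriction of the flat K\"ahler form.

\subsection{Lagrangian sections and spheres}
Rotating the arguments of the coefficients places $X$ in a family $X_\psi$, $\psi\in\R^A$. If all coefficients are positive, the positive real locus is a Lagrangian section. If the coefficient of an interior vertex $v$ has the opposite sign to all the others, there is a real Lagrangian sphere. Parallel transport back to $X$ gives Lagrangians $\sigma_\phi$ and $L_{v,\vartheta}$. Here $\phi\in\Z^A$, and $\vartheta:A\to\frac12\Z$ satisfies $\vartheta(\alpha)-\vartheta(v)\notin\Z$ for $\alpha\neq v$. In a tropical model of $X$ the spheres take the form given in \cite{GM} (Remark \ref{compare}). Realizing line bundles by such monodromies is an idea used by Hanlon \cite{Ha} and Shende \cite{Sh} in other settings.

\subsection{The correspondence}
For $a\in\Z^A$ let $\LL_a=\mathcal O(\sum a(\alpha)D_\alpha)$, and put
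\begin{equation}\label{sheaf}
\EE_{v,\vartheta}=\mathcal O\Big(-\sum_{\alpha\ne v}\big(\vartheta(\alpha)-\vartheta(v)+\tfrac12\big)D_\alpha\Big)\Big|_{D_v}.
\end{equation}
Every line bundle on $D_v$ has this form. Our main result, Theorem \ref{main}, states that
\begin{align*}
HF^i(\sigma_\phi,L_{v,\vartheta})&\cong\Ext^i_{\check X}(\LL_{-\phi},\EE_{v,\vartheta}),\\
HF^i(L_{v,\vartheta},L_{v',\vartheta'})&\cong\Ext^i_{\check X}(\EE_{v,\vartheta},\EE_{v',\vartheta'})
\end{align*}
for all $i$ and all choices of the data. The isomorphisms hold over $\Z$ and respect an additional grading by $M$. We do not show that they respect products, and we do not treat morphisms between two sections. So the categorical form of the conjectures in \cite{GM} is not proved here.

Categorical statements are known in special cases: for $n=2$ \cite{Ch,CU}, for the conifold \cite{CPU1}, for canonical bundles of toric del Pezzo surfaces \cite{Se10}, for abelian quotients of $\C^3$ \cite{CPU2}, and for local SYZ singularities \cite{ASy,Ga}. In \cite{CPU2}, Chan, Pomerleano and Ueda also construct sections for general toric threefolds and compute the wrapped Floer ring of the zero section. The closest recent work is by Fang, Sun and Zhou \cite{FSZ}. When $V$ is the canonical bundle of a toric Fano orbifold, they identify coherent sheaves on $\check X$ with microlocal sheaves on a skeleton of $X$, and they leave open the comparison with the Fukaya category of $X$. Theorem \ref{main} concerns Floer theory in $X$, and allows any triangulation and any number of compact divisors.

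The proof deforms $X$, inside a compact set, to a model in which the Lagrangians are explicit. This is a variant of the tropical localization of Mikhalkin and Abouzaid \cite{Mi,Ab06}, used for conic bundles in \cite{CPU2}. As in Abouzaid's work on toric varieties \cite{Ab09}, each $M$-graded piece is then identified with a relative cohomology group. The main point is that we make no attempt to obtain transverse intersections. We flatten the generating functions until the intersection points of a given $M$-degree form one connected set. The action is constant on this set, so the computation becomes local.

\subsection{Other results}
For threefolds we obtain, in $X$, the winding number formula for Floer cohomology expected in \cite{GM} (Corollary \ref{winding}). We classify the spheres up to Hamiltonian isotopy (Corollary \ref{classify}). Example \ref{saddle} shows that the transversality conjectured in \cite{GM} can fail. Example \ref{torsion} shows that for $n\geq6$ the Floer groups can have torsion, and then no isotopy reduces the number of transverse intersection points to the dimension of the complex $\Ext$ groups.

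\section{Local mirror symmetry and monodromy}

We regard simplices of $\T$ as subsets of $A$, and elements of $M_\R$ as functions on $A$. The letter $C$ denotes constants depending only on $A$ and $\T$.

\subsection{Line bundles on toric strata}
Let $\tau$ be a simplex containing an interior vertex, and $D_\tau=\bigcap_{\alpha\in\tau}D_\alpha$. The link $\Lk(\tau)$ is a sphere. We write $\Lk(\tau)[\,\cdots]$ for its full subcomplex on the vertices satisfying the condition in brackets, and use the convention $\tilde H^{-1}(\emptyset)=\Z$.

The cohomology of $\LL_a$ on $D_\tau$ is graded by characters $(j,m)\in\Z\oplus M$. We call $m$ the \emph{weight}. The summand of weight $m$ vanishes unless $a+m$ is constant on $\tau$, with value $a_0$ say, and in that case
\begin{equation}\label{toric}
H^i(D_\tau,\LL_a)_m\cong\tilde H^{i-1}\big(\Lk(\tau)[a+m<a_0];\Z\big).
\end{equation}
This is the usual \v Cech computation; see \cite[Theorem 9.1.3]{CLS}, and \cite[\S4]{BH} for stacks. It works over $\Z$. Indeed, on the chart of a simplex $\tau'\supset\tau$ the sections of character $(j,m)$ form a copy of $\Z$ if $j+m+a$ vanishes on $\tau$ and is non-negative on $\tau'$, and they vanish otherwise.

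\subsection{The mirror family}
Write $z^\alpha=\exp(\inn\alpha u+2\pi i\inn\alpha\theta)$, with $u\in M_\R$ and $\theta\in M_\R/M$. Let $Y=\C^2\times(M\otimes\C^*)$ and $d^c\Phi=-\frac1{2\pi}d\Phi\circ J$. The flat K\"ahler form is $\omega=dd^c\Phi_0$, where $\Phi_0=\frac\pi2(|x|^2+|y|^2)+\pi|u|^2$. Put
\[
k(u)=\log\sum_\alpha t^{\nu(\alpha)}e^{\inn\alpha u},\qquad
w_\alpha=t^{\nu(\alpha)}e^{\inn\alpha u-k},\qquad p=dk=\sum_\alpha w_\alpha\alpha .
\]
The map $u\mapsto p$ is a diffeomorphism $M_\R\to\Int P$, and $d^ck=\inn p{d\theta}$. For $\psi\in\R^A$ let
\[
e_\alpha=e^{2\pi i(\inn\alpha\theta+\psi(\alpha))},\qquad h_\psi=e^k\sum_\alpha w_\alpha e_\alpha,\qquad X_\psi=\{xy=h_\psi\}.
\]
Thus $X_0=X$, and the family is $\Z^A$-periodic.

\begin{lem}\label{simplex}
There is $c>0$ such that, with $\eta=t^c$, the set $\{\alpha\mid w_\alpha(u)>\eta\}$ is a simplex of $\T$ for all $u$ and all small $t$.
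\end{lem}

\begin{proof}
Put $u=|\log t|\,u'$ and $l_\alpha=\nu(\alpha)-\inn\alpha{u'}$. If $I\subset A$ is not a simplex, then $\max_Il_\alpha-\min_Al_\alpha$ is a positive function of $u'$ with finitely many affine pieces. It is therefore bounded below by some $c>0$, and so $w_\alpha\le t^c$ for some $\alpha\in I$.
\end{proof}

\begin{lem}\label{complete}
For small $t$, every $X_\psi$ is smooth, and symplectic parallel transport in the family is defined for all time.
\end{lem}

\begin{proof}
At a given point let $w_v$ be the largest of the $w_\alpha$. Choose an affine function $l$ equal to $1$ at $v$ and to $0$ at the other vertices of the simplex in Lemma \ref{simplex}. The sum $e^k\sum l(\alpha)w_\alpha e_\alpha$ is a linear combination of $h_\psi$ and its logarithmic derivatives, and has modulus at least $e^k(1/|A|-C\eta)$. Hence $e^k\le C(|h_\psi|+|dh_\psi|)$. On $X_\psi$ this gives $e^k\le C(1+|x|)\,|d(xy-h_\psi)|$. So $X_\psi$ is smooth, and the horizontal lift of a unit vector of $\R^A$ has length at most $C(1+|x|)$.
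\end{proof}

We write $\Pi_{\psi\to\psi'}$ for transport along the straight segment. It is an exact symplectomorphism.

\section{Lagrangian sections and spheres}

\subsection{The construction}
Consider the antisymplectic involutions of $Y$ given by
\[
\iota_0(x,y,z)=(\bar x,\bar y,\bar z),\qquad \iota_{\pm}(x,y,z)=(\pm\bar y,\pm\bar x,\bar z).
\]
They preserve $X_\psi$ when $2\psi\in\Z^A$. For $\phi\in\Z^A$, the set $\sigma=\{\theta=0,\ x>0,\ y>0\}\subset X_\phi$ is a component of the fixed locus of $\iota_0$. It is a Lagrangian section of the torus fibration $(|x|^2-|y|^2,u)$.

Let $v$ be an interior vertex. We call $\vartheta:A\to\frac12\Z$ \emph{semi-integral at $v$} if $\vartheta(\alpha)-\vartheta(v)\notin\Z$ for all $\alpha\ne v$. Put $\zeta=e^{2\pi i\vartheta(v)}=\pm1$ and
\[
S_{v,\vartheta}=\{\theta=0,\ y=\zeta\bar x\}\cap X_\vartheta .
\]
This is open and closed in the fixed locus of $\iota_\zeta$, so it is Lagrangian. After rescaling $x$ by a positive function of $u$, its equation is
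\[
|x|^2+\sum_{\alpha\ne v}t^{\nu(\alpha)-\nu(v)}e^{\inn{\alpha-v}u}=1.
\]
The left side is proper and strictly convex, and its minimum is less than $1$ for small $t$. So $S_{v,\vartheta}$ is a standard $n$-sphere.

\begin{defi}
We put $\sigma_\phi=\Pi_{\phi\to0}(\sigma)$ and $L_{v,\vartheta}=\Pi_{\vartheta\to0}(S_{v,\vartheta})$.
\end{defi}

The Lagrangians $\sigma_\phi$ are the images of a section under monodromy, and we continue to call them sections. We will often use the following fact. If Lagrangian spheres vary smoothly over a path of fibres, then the transport of the first is Hamiltonian isotopic to the last, because $H^1(S^n)=0$. In particular, transport of a sphere along homotopic paths gives Hamiltonian isotopic results.

\subsection{Floer cohomology}
All our Lagrangians are simply connected, so they are exact and have unique spin structures. We use exact Floer cohomology over $\Z$, as in \cite{Se08}, with almost complex structures that are standard outside a compact set. The function $\Phi_0$ is exhausting and plurisubharmonic, and $d^c\Phi_0$ vanishes on $\sigma$. Hence the maximum principle applies to strips with boundary on $\sigma$ and on a sphere. We define $HF^*(\sigma_\phi,L)$ as $HF^*(\sigma,\Pi_{0\to\phi}L)$. For two spheres, Floer cohomology can be computed in any Liouville subdomain containing them \cite[Lemma 7.2]{AS}, so it is invariant under parallel transport.

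Gradings are taken with respect to the volume form $\Omega=\frac{dx}x\wedge\bigwedge_j\frac{dz_j}{z_j}$. A grading is a real lift of $\frac1\pi\arg\Omega$. We grade $\sigma$ by the constant $0$ and $S_{v,\vartheta}$ by the constant $-\frac12$, and transport these gradings. In $\C$, two transverse lines with gradings $c_0,c_1$ have index $\lfloor c_1-c_0\rfloor+1$. Thus in $T^*Q$, with form $\sum dq_j\wedge d\theta_j$, a non-degenerate critical point of $G$ gives a generator of $CF^*(Q,\operatorname{graph}dG)$ whose degree is the Morse index of $-G$. This agrees with \cite{GM}.

Pass to the covering on which $\theta\in M_\R$. Each Lagrangian $L$ has a preferred lift $\tilde L$, transported from the lift with $\theta=0$. A point of $L\cap L'$ has \emph{weight} $m\in M$ if it comes from $(\tilde L+m)\cap\tilde L'$. Strips lift to the covering, so $HF^*(L,L')=\bigoplus_mHF^*(L,L')_m$.

\begin{lem}\label{translate}
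Let $c\in\frac12\Z$, $m\in M$ and $\phi\in\Z^A$.
\begin{itemize}
\item[a)] $L_{v,\vartheta+c+m}$ is Hamiltonian isotopic to $L_{v,\vartheta}$, by an isotopy which preserves gradings and takes $\tilde L_{v,\vartheta+c+m}$ to $\tilde L_{v,\vartheta}+m$.
\item[b)] $HF^i(\sigma_\phi,L_{v,\vartheta})_m\cong HF^i(\sigma_0,L_{v,\vartheta-\phi})_m$.
\end{itemize}
\end{lem}

\begin{proof}
For $s\in[0,1]$, the map $(x,y,u,\theta)\mapsto(e^{\pi isc}x,e^{\pi isc}y,u,\theta-sm)$ takes $X_\vartheta$ to $X_{\vartheta+s(c+m)}$ and preserves $\omega$ and $\Omega$. The images of $S_{v,\vartheta}$ form a family of graded spheres ending at $S_{v,\vartheta+c+m}$, with its lift $\theta=-m$. This proves (a). For (b), the sphere $\Pi_{0\to\phi}L_{v,\vartheta}$ is Hamiltonian isotopic to $\Pi_{\vartheta\to\phi}S_{v,\vartheta}$. By periodicity the latter is $L_{v,\vartheta-\phi}$.
\end{proof}

\section{The tropical model}

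We choose small constants $\delta$, $t$ and $\epsilon$, in this order. None of them depends on $\phi$ or $\vartheta$.

\subsection{Smoothing the barycentric coordinates}
Let $b^0=(b^0_\alpha):P\to\R^A$ be the barycentric coordinates of $\T$, extended to $N_\R$ by nearest point projection. Let $P_1\subset\Int P$ be the compact set where $b_v^0\ge\frac14$ for some interior vertex $v$. Fix, independently of $\delta$, a cut-off function $\chi_1$ with compact support $P_2\subset\Int P$ and equal to $1$ near $P_1$.

Let $b$ be the convolution of $b^0$ with a non-negative mollifier. Take its radius to be at most $\delta/10$ divided by the Lipschitz constant of $b^0$ for the $\ell^1$ norm on $\R^A$. Then $\sum b_\alpha=1$ and $\|b-b^0\|_1\le\delta/10$. Write $\one_\alpha$ for the basis vectors of $\R^A$, and $\partial_\xi$ for the derivative in $p$ along $\xi\in N_\R$. On $P_2$ we have
\begin{equation}\label{db}
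\partial_{\alpha-\beta}\,b=\one_\alpha-\one_\beta\qquad\text{wherever } b_\alpha,b_\beta>\delta/2,
\end{equation}
because the ball of mollification then lies in simplices containing both $\alpha$ and $\beta$. By Lemma \ref{simplex}, $|w-b^0|\le C\eta$, so we may assume $|w_\alpha-b_\alpha|\le\delta$.

Choose a smooth convex function $\kappa$ with $\kappa=0$ on $(-\infty,0]$, $\kappa'>0$ on $(0,\infty)$ and $\kappa'=1$ on $[\delta,\infty)$. Then $s-\delta\le\kappa(s)\le\max(s,0)$. Put $\bar\rho=1-3|A|\delta$. By these inequalities, the equation $\sum_\alpha\kappa(b_\alpha-\delta_1)=\bar\rho$ has a unique solution $\delta_1(p)\in[2\delta,3|A|\delta]$, which is smooth in $p$. Define
\[
f_\alpha=\kappa(b_\alpha-\delta),\qquad\rho_\alpha=\kappa(b_\alpha-\delta_1).
\]
The $f_\alpha$ will give generating functions, and the $\rho_\alpha$ will replace the $w_\alpha$. With $\kappa'_\alpha=\kappa'(b_\alpha-\delta_1)$ we have
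\begin{equation}\label{drho}
d\rho_\alpha=\kappa'_\alpha\,\frac{\sum_\beta\kappa'_\beta\,(db_\alpha-db_\beta)}{\sum_\beta\kappa'_\beta}.
\end{equation}
The following properties are immediate:
\begin{itemize}
\item[i)] $\rho_\alpha>0$ implies $b_\alpha>2\delta$;
\item[ii)] $0\le b_\alpha-\rho_\alpha\le C\delta$, $\ \rho_\alpha\le2w_\alpha$ and $|d\rho_\alpha|\le C$;
\item[iii)] $\partial_{\alpha-\beta}\,\rho=\one_\alpha-\one_\beta$ at points of $P_2$ where $b_\alpha,b_\beta\ge(3|A|+1)\delta$.
\end{itemize}

\subsection{The deformation}
Put $\hat x=e^{-k/2}x$, $\hat y=e^{-k/2}y$, $r=|\hat x|^2+|\hat y|^2$ and $\lambda_\C=\frac1\pi\operatorname{Im}(\overline{\hat x}\,d\hat x+\overline{\hat y}\,d\hat y)$. Let $\chi=\chi_1(p)\chi_2(r)$, where $\chi_2$ is a fixed cut-off function equal to $1$ for $r\le3$ and to $0$ for $r\ge4$. The support of $\chi$ in $Y$ is compact.

The function $\Phi_1=\log(e^k+\epsilon|x|^2+\epsilon|y|^2)$ is strictly plurisubharmonic, since locally it is the pull-back of a Fubini-Study potential by an immersion. It grows more slowly than $\Phi_0$. Let $\Phi$ be a regularized maximum of $\Phi_1$ and $\Phi_0-C_0$, with $C_0$ so large that $\Phi=\Phi_1$ near the support of $\chi$. Outside a compact set, $\Phi=\Phi_0-C_0$. For $s\in[-1,0]$ we put
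\[
\lambda_s=d^c\big((1+s)\Phi-s\Phi_0\big),\qquad F_s=xy-h_\psi .
\]
For $s\in[0,1]$ we put $a_\alpha=w_\alpha+s\chi(\rho_\alpha-w_\alpha)$, $\Theta=\sum\rho_\alpha\alpha/\bar\rho$, and
\[
\lambda_s=d^c\Phi+s\chi\frac{\epsilon r}{1+\epsilon r}\inn{p-\Theta}{d\theta},\qquad F_s=xy-e^k\sum_\alpha a_\alpha e_\alpha .
\]
Let $X_{s,\psi}=\{F_s=0\}$. We call $X'_\psi=X_{1,\psi}$ the \emph{tropical model}. Where $\chi=1$ it is given by
\begin{equation}\label{model}
\hat x\hat y=\sum_\alpha\rho_\alpha e_\alpha,\qquad
\lambda_1=\inn p{d\theta}+\frac{\epsilon}{1+\epsilon r}\big(\lambda_\C-r\inn\Theta{d\theta}\big).
\end{equation}

\begin{prop}\label{symplectic}
For suitable $\delta$, $t$ and $\epsilon$, each form $d\lambda_s$ tames the complex structure of $Y$, and each $X_{s,\psi}$ is a smooth symplectic submanifold of $(Y,d\lambda_s)$.
\end{prop}

\begin{proof}
Only $s\ge0$ and the support of $\chi$ need attention. Let $H=\sum a_\alpha e_\alpha$, and let $v$ be a vertex for which $w_v$ is largest at the point considered.

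\emph{Step 1: an estimate for $w$.} We claim that for all $\alpha$,
\begin{equation}\label{dw}
w_\alpha\,|\partial_{\alpha-v}w-(\one_\alpha-\one_v)|\le C\sqrt\eta .
\end{equation}
Put $\dot w=\partial_{\alpha-v}w$ and $o=\dot w-(\one_\alpha-\one_v)$. Then $o$ is an affine relation: $\sum o_\beta=0$ and $\sum o_\beta\beta=0$. On the other hand $\dot w_\beta/w_\beta=\inn{\beta-p}{\dot u}$ is an affine function of $\beta$. So $\dot w$ is orthogonal to $o$ for the inner product with coefficients $1/w_\beta$. Hence
\[
\sum_\beta\dot w_\beta^2/w_\beta\le1/w_\alpha+1/w_v\le2/w_\alpha .
\]
Let $\tau$ be the simplex of Lemma \ref{simplex}. If $\alpha\notin\tau$, then $w_\alpha\le\eta$ and \eqref{dw} follows. If $\alpha\in\tau$, then $|o_\beta|\le\sqrt{2\eta/w_\alpha}$ for $\beta\notin\tau$. An affine relation is determined linearly by its components outside $\tau$, so \eqref{dw} follows again.

\emph{Step 2: the locus $r=0$.} By \eqref{dw}, (ii) and (iii),
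\[
a_\alpha\,|\partial_{\alpha-v}a-(\one_\alpha-\one_v)|\le C(\delta+\sqrt\eta).
\]
At a zero of $H$, the Poisson bracket for $dp\wedge d\theta$ is
\begin{align*}
\{\operatorname{Re}H,\operatorname{Im}H\}&=2\pi\operatorname{Re}\sum_{\alpha,\beta}a_\alpha e_\alpha\bar e_\beta\,\partial_{\alpha-v}a_\beta\\
&=2\pi\Big(\sum_\alpha a_\alpha-\operatorname{Re}(H\bar e_v)\Big)+O(\delta+\sqrt\eta).
\end{align*}
Here we used $H=0$ to replace $\alpha$ by $\alpha-v$. The result is $2\pi+O(\delta+\sqrt\eta)$, which is positive for small $\delta$ and $t$.

\emph{Step 3: the choice of $\epsilon$.} We argue as in Thurston's construction of symplectic forms on fibrations. On the support of $\chi$ we have $d\lambda_s=dp\wedge d\theta+\epsilon\varpi_\epsilon$. As $\epsilon\to0$, the form $\varpi_\epsilon$ converges smoothly to a form restricting to $d\lambda_\C$ on the fibres $\C^2$. So $d\lambda_s$ is taming for small $\epsilon$.

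Split the tangent space into the fibre and its $\varpi_\epsilon$-orthogonal complement. The bracket of the real and imaginary parts of $\hat x\hat y-H$ becomes $\epsilon^{-1}B_1+B_2$, where $B_1$ is the fibrewise bracket and $B_2$ is bounded. The term $B_1$ is at least a positive multiple of $r$. Indeed $H$ is constant on the fibres for $r\le3$, and has fibrewise derivative $O(\delta)$ for $r\ge3$. At $r=0$, the term $B_2$ is the bracket of Step 2. By compactness in $Y$, $s$ and $\psi\bmod\Z^A$, the sum is positive on $\{F_s=0\}$ for small $\epsilon$.
\end{proof}

Outside a compact set nothing depends on $s$. By Lemma \ref{complete}, parallel transport is therefore complete over $[-1,1]\times\R^A$. Transport in $s$ gives an exact symplectomorphism $X_\psi\to X'_\psi$ which is the identity outside a compact set. When $2\psi\in\Z^A$ it commutes with $\iota_0$ and $\iota_\pm$. So the images of $\sigma$ and $S_{v,\vartheta}$ are again cut out by $\{\theta=0,\ x,y>0\}$ and $\{\theta=0,\ y=\zeta\bar x\}$.

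\subsection{Spheres in the model}
For an interior vertex $v$ put
\[
R_v=\rho_v-\sum_{\alpha\neq v}\rho_\alpha=2\rho_v-\bar\rho,\qquad B_v=\{R_v\ge0\}.
\]
On $B_v$ we have $b_v\ge\frac13$, so $B_v\subset P_1$. The image of $S_{v,\vartheta}$ in $X'_\vartheta$ lies in the region $\chi=1$ and has equation $|\hat x|^2=R_v(p)$. Given $\psi\in\R^A$, put
\begin{equation}\label{g}
\gamma=\vartheta-\psi-(\vartheta(v)-\psi(v)),\qquad g=\sum_{\alpha\ne v}\gamma(\alpha)f_\alpha,
\end{equation}
and define
\[
L'_{v,\vartheta}(\psi)=\{p\in B_v,\ \ |\hat x|^2=R_v(p),\ \ \theta=dg(p),\ \ \hat y=e_v\overline{\hat x}\}.
\]
This is an embedded sphere, parametrized by $(\hat x,p)$. By \eqref{db}, on $B_v$,
\begin{equation}\label{dg}
\partial_{\alpha-v}\,g=\gamma(\alpha)\,\kappa'(b_\alpha-\delta)\qquad\text{wherever } b_\alpha>\delta/2 .
\end{equation}
In particular
\begin{equation}\label{crit}
dg=0\iff b_\alpha\le\delta\ \text{ for all $\alpha$ with }\gamma(\alpha)\ne0 .
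\end{equation}

\begin{prop}\label{spheres}
The sphere $L'_{v,\vartheta}(\psi)$ is Lagrangian in $X'_\psi$. It is Hamiltonian isotopic to the transport of $L_{v,\vartheta}$, and its preferred lift is given by $\theta=dg\in M_\R$.
\end{prop}

\begin{proof}
Suppose $\alpha\ne v$ and $\rho_\alpha>0$. By (i) and \eqref{dg}, $\inn{\alpha-v}\theta=\gamma(\alpha)$, so $e_\alpha=-e_v$. Hence $\sum\rho_\alpha e_\alpha=e_vR_v=\hat x\hat y$, and the sphere lies in $X'_\psi$. The same identity gives $\inn\Theta{d\theta}=\inn v{d\theta}$ on the sphere, while $\lambda_\C$ restricts to $r\inn v{d\theta}$. So $\lambda_1$ restricts to $\inn p{d\theta}=d(\inn p{dg}-g)$. The spheres depend smoothly on $\psi$, and for $\psi=\vartheta$ we recover the image of $S_{v,\vartheta}$.
\end{proof}

\begin{rem}\label{compare}
The proof also works with $(1-s)f_\alpha+sb_\alpha$ in place of $f_\alpha$. For $s=1$, $\psi=0$ and $\vartheta(v)=0$, the function $g$ is the mollification of the piecewise linear function with values $\vartheta(\alpha)$. The sphere is then a circle fibration over the graph of its differential, with circles collapsing over the boundary. This is the recipe of \cite[Theorem 4.5]{GM}. We do not prove that $X$ is symplectomorphic to the glued manifold used there.
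\end{rem}

\subsection{Gradings in the model}\label{gradings}
To a Lagrangian plane $\Lambda\subset TX_{s,\psi}$, add the line in the symplectic normal plane on which $dF_s$ is real. This gives a Lagrangian plane $\hat\Lambda\subset TY$. We use its phase for the form $dx\wedge dy\wedge\bigwedge dz_j/z_j$. For $s\le0$ this is the phase of $\Lambda$ for $\Omega$, so we have extended the gradings to the whole family. Adding the common normal line does not change indices.

Along $\sigma$ and along the real spheres, $\hat\Lambda$ is the tangent space of the fixed locus of $\iota_0$ or $\iota_\pm$ in $Y$. Their gradings therefore stay equal to $0$ and $-\frac12$ for all $s$. Now let $p_0\in B_v$, and suppose that
\begin{equation}\label{agree}
\psi(\alpha)=\vartheta(\alpha)\quad\text{for all $\alpha$ with }b_\alpha(p_0)\ge\delta .
\end{equation}
As the parameter moves along the segment from $\vartheta$ to $\psi$, neither the hypersurface nor the sphere changes near $p_0$. So over $p_0$ the sphere $L'_{v,\vartheta}(\psi)$ has grading $-\frac12$, and $\hat\Lambda$ is tangent to the fixed locus of $\iota_\zeta$.

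For two graded planes which are not transverse, we define the index by removing their intersection, graded in the same way on both sides. In the coordinates $(x+y,x-y)$, the fixed loci of $\iota_0$, $\iota_+$ and $\iota_-$ have tangent spaces
\[
\R\times\R,\qquad\R\times i\R,\qquad i\R\times\R,
\]
each multiplied by the common factor $\{d\theta=0\}$. Give these the gradings $0$, $-\frac12$, $-\frac12$. Then
\begin{equation}\label{indices}
\operatorname{index}(\iota_0,\iota_+)=0,\qquad\operatorname{index}(\iota_+,\iota_+)=0,\qquad\operatorname{index}(\iota_+,\iota_-)=1 .
\end{equation}
For example, the last index is $(\lfloor-\frac12\rfloor+1)+(\lfloor\frac12\rfloor+1)$. These values hold for every $d\lambda_s$, since the planes stay Lagrangian and their intersections do not change.

\section{Intersections}

\subsection{Localization}
The first lemma is a form of local Floer cohomology. The method goes back to Floer \cite{Fl} and Po\'zniak \cite{Po}; see \cite{Au,Bl} for other degenerate intersections. Let $G$ be a function on a manifold, with compact critical set $Z$ and $G|_Z=0$. Let $\mathcal C_G$ be the restriction to $Z$ of the local cohomology complex $R\Gamma_{\{G\le0\}}\Z$. Its stalk at a point is the limit of $H^*(W,W\cap\{G>0\})$ over the neighbourhoods $W$ of that point.

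\begin{lem}\label{local}
Let $L_0\subset X'_\psi$ be $\sigma$ or a sphere, and let $L_1$ be a sphere. Suppose that the intersection points of weight $0$ form a connected compact manifold with corners $Z$. Suppose that, in a Weinstein chart of $L_0$ around $Z$, the sphere $L_1$ is the graph of $dG$, where $G|_Z=0$, and that the projection matches the spin structures. Then
\[
HF^i(L_0,L_1)_0\cong H^{i-j}(Z,\mathcal C_G),
\]
where $j$ is the index of $(TL_0,TL_1)$ at any point of $Z$ at which the Hessian of $G$ is negative semi-definite, if there is such a point. The right side does not change when $G$ is deformed through functions which have critical set $Z$ and vanish on $Z$.
\end{lem}

\begin{proof}
Perturb $G$ in a small neighbourhood of $Z$ to Morse functions $G_l\to G$. This moves $L_1$ by Hamiltonian isotopies. The generators of weight $0$ are the critical points of $G_l$, and the degree of each is $j$ plus its Morse index for $-G_l$. The differences of their actions tend to $0$.

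Choose regular almost complex structures converging to a fixed one. The strips between these generators lie in a fixed compact set and their energies tend to $0$. By the mean value inequality their derivatives tend to $0$ uniformly. Each transverse segment of a strip is then short and joins the two Lagrangians, so it lies close to $L_0\cap L_1$. As $Z$ is open and closed in $L_0\cap L_1$, for large $l$ the whole strip lies in the chart. So the complex of weight $0$, signs included, is determined by the chart.

Embed a neighbourhood of $Z\subset L_0$ in a closed spin manifold $Q$, for instance by doubling. Extend the germ of $G$ to a function $\hat G$ on $Q$ with no critical points at level $0$ outside $Z$. Choose $c>0$ such that $0$ is the only critical value in $[-2c,2c]$. The preceding argument applies equally in $T^*Q$. It identifies our complex with the Floer complex of the zero section and the graph of $d\hat G$, perturbed in the same way, in the action window $(-c,c)$. By Floer's identification of strips with gradient lines \cite{Fl}, in its filtered form \cite{Oh}, the cohomology of this complex is
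\begin{equation}\label{window}
H^*(\{\hat G>-c\},\{\hat G>c\})\cong H^*(\{\hat G>-c\},\{\hat G>0\}).
\end{equation}
The right side does not change as $c$ decreases to $0$. In the limit it is the cohomology of $R\Gamma_{\{\hat G\le0\}}\Z$ on $\{\hat G=0\}$. The stalks vanish at regular points, so this is $H^*(Z,\mathcal C_G)$.

Finally, a small deformation of $G$ with critical set $Z$ extends to a small deformation of $\hat G$ with no new critical values near $[-c,c]$. This leaves the left side of \eqref{window} unchanged.
\end{proof}

\begin{lem}\label{stalk}
Suppose that near each point of $Z$ there are coordinates, centred at that point and including $s_1,\dots,s_l$ and a vector $x'$, in which
\[
G=\sum_i\gamma_i\kappa(s_i)-|x'|^2,\qquad\gamma_i\neq0 .
\]
Let $Z_+$ be the set of points at which some $\gamma_i$ is positive. Then $H^*(Z,\mathcal C_G)\cong H^*(Z,Z_+)$.
\end{lem}

\begin{proof}
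The set $Z_+$ is closed. Near a point of $Z-Z_+$ we have $G\le0$, so the natural map $\mathcal C_G\to\Z$ is an isomorphism there. At a point of $Z_+$, take a small closed coordinate cube $W$ of radius $c$. Move each $s_i$ linearly to $c\operatorname{sign}\gamma_i$, and the other coordinates to $0$. The function $G$ does not decrease along this homotopy, so $W\cap\{G>0\}$ is contractible and the stalk vanishes. Hence $\mathcal C_G$ is the constant sheaf on $Z-Z_+$ extended by zero.
\end{proof}

\subsection{The shape of the intersections}
Let $\tau$ be a simplex containing an interior vertex $v$. Let $q$ be the class of $p-v$ modulo the span of $\tau-v$. On the open star of $\tau$, the functions $b^0_\beta$ with $\beta\notin\tau$ are homogeneous piecewise linear functions of $q$. Their mollifications are functions $\bar b_\beta(q)$, defined for all $q$. They agree with the $b_\beta$ on
\[
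U_\tau=\{b_\alpha>\delta/2\ \text{ for all }\alpha\in\tau\}.
\]
A fibre of $q$ in the open star is an open simplex, on which the $b^0_\alpha$ with $\alpha\in\tau$ are affine. Where these all exceed $\delta/10$, the differences $b_\alpha-b_\alpha^0$ are constant on the fibre. It follows that $q$ and $(b_\alpha)_{\alpha\in\tau-v}$ are global coordinates on $U_\tau$, with range defined by
\[
b_\alpha>\delta/2,\qquad 1-\sum_{\alpha\in\tau-v}b_\alpha-\sum_{\beta\notin\tau}\bar b_\beta(q)>\delta/2 .
\]
Let $\xi=q\,\partial_q$ be the Euler field in these coordinates. Differentiating under the convolution and using homogeneity gives
\begin{equation}\label{euler}
\sum_{\beta\notin\tau}|\xi\bar b_\beta-\bar b_\beta|\le\delta/10 .
\end{equation}

\begin{lem}\label{faces}
Consider one of the following two situations:
\begin{itemize}
\item[a)] $\tau_0=\{v\}$, $\ I\subset A-\tau_0$, and $K=\{p\in B_v\mid b_\alpha\le\delta\text{ for }\alpha\in I\}$;
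\item[b)] $\tau_0=\{v,v'\}$ is an edge, $I=A-\tau_0$, and $K=\{b_v=b_{v'},\ b_\alpha\le\delta\text{ for }\alpha\in I\}$.
\end{itemize}
Then $K$ is a contractible compact manifold with corners, and its defining inequalities have independent differentials wherever they are equalities. For $I'\subset I$, let $K(I')$ be the union of the faces $\{b_\alpha=\delta\}$ with $\alpha\in I'$. Then $K(I')$ is homotopy equivalent to $\Lk(\tau_0)[\alpha\in I']$.
\end{lem}

\begin{proof}
For $I''\subset I$, let $K_{I''}$ be the subset of $K$ where $b_\alpha=\delta$ for all $\alpha\in I''$. It is empty unless $\tau=\tau_0\cup I''$ is a simplex. If $\tau$ is a simplex, then $K_{I''}\subset U_\tau$, and it is parametrized by the values of $q$ satisfying the remaining inequalities. These hold strictly at $q=0$. By \eqref{euler}, $\xi b_\beta>0$ wherever $\beta\notin\tau$ and $b_\beta\ge\delta$.

In case (a) we must also consider points with $R_v=0$. There $b_v\le\frac12+C\delta$, so $\xi b_v=-\sum\xi\bar b_\beta<0$. Some $\beta\neq v$ has $\kappa'_\beta>0$. Every such $\beta$ has $b_\beta>2\delta$, so that $\beta\notin\tau$ and $\xi b_\beta>0$. Now \eqref{drho} gives $\xi R_v<0$.

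Thus $\xi$ points strictly outwards wherever one of the remaining inequalities is an equality. So $K_{I''}$ is star-shaped in $q$, and in particular contractible. Taking for $I''$ all the indices with $b_\alpha=\delta$ at a given point, we also obtain the independence of the differentials. The last assertion follows from the nerve theorem.
\end{proof}

\subsection{Floer cohomology in weight zero}

\begin{prop}\label{weightzero}
Let $\vartheta$ and $\vartheta'$ be semi-integral at $v$ and $v'$ respectively, with $\vartheta(v)=0$ and $\vartheta'(v')=\vartheta(v')$. Put $\gamma=\vartheta'-\vartheta$.
\begin{itemize}
\item[a)] $HF^i(\sigma_0,L_{v,\vartheta})_0\cong\tilde H^{i-1}(\Lk(v)[\vartheta>0])$.
\item[b)] If $v'=v$, then
\[
HF^i(L_{v,\vartheta},L_{v,\vartheta'})_0\cong\tilde H^{i-1}(\Lk(v)[\gamma>0])\oplus\tilde H^{i-2}(\Lk(v)[\gamma\ge0]).
\]
\item[c)] If $v'\ne v$, then $HF^i(L_{v,\vartheta},L_{v',\vartheta'})_0$ vanishes unless $\tau=\{v,v'\}$ is an edge and $\gamma(v)=0$. In that case it is $\tilde H^{i-2}(\Lk(\tau)[\gamma>0])$.
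\end{itemize}
\end{prop}

\begin{proof}
Near $\theta=0$ we use the coordinates $(x_1,y_1)=e^{-\pi i\inn v\theta}(\hat x,\hat y)$. In them
\begin{equation}\label{gauge}
\lambda_1=\inn p{d\theta}+\frac\epsilon{1+\epsilon r}\big(\lambda_\C(x_1,y_1)-r\inn{\Theta-v}{d\theta}\big).
\end{equation}

\emph{Proof of (a).} Work in $X'_0$, with $L_0=\sigma$ and $L_1=L'_{v,\vartheta}(0)$. Here $g=\sum_{\alpha\ne v}\vartheta(\alpha)f_\alpha$, and no coefficient is zero. By \eqref{crit}, the set $Z$ of intersection points of weight $0$ projects bijectively to the set $K$ of Lemma \ref{faces}(a), with $I=A-\{v\}$.

Near $K$ only $\rho_v$ is non-zero, so $\Theta=v$. By \eqref{gauge}, $X'_0$ is locally the symplectic product of $T^*N_\R$ and the conic $x_1y_1=\bar\rho$. In this product
\[
L_0=\{\theta=0\}\times\{x_1>0\},\qquad L_1=\{\theta=dg\}\times\{|x_1|^2=\bar\rho\}.
\]
The second factors cross transversely at one point. So in a suitable Weinstein chart $L_1$ is the graph of $dG$ for $G=g-|x'|^2$. The spin structures match because $Z$ is contractible. Condition \eqref{agree} holds at $p_0=v$, so $j=0$ by \eqref{indices}. Lemmas \ref{local} and \ref{stalk} give $H^i(K,K(\{\vartheta>0\}))$, and Lemma \ref{faces} identifies this with the stated group.

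\emph{Proof of (b).} Work in $X'_\vartheta$, with $L_0=L'_{v,\vartheta}(\vartheta)$ and $L_1=L'_{v,\vartheta'}(\vartheta)$. The first has $\theta=0$. The second has $\theta=dg$, where $g=\sum_{\alpha\neq v}\gamma(\alpha)f_\alpha$. Take $K$ as in Lemma \ref{faces}(a), with $I=\{\gamma\ne0\}$. By \eqref{crit},
\[
Z=\{(\hat x,p)\mid p\in K,\ |\hat x|^2=R_v(p)\}.
\]
By Lemma \ref{faces}, the functions $b_\alpha-\delta$, $\alpha\in I$, which vanish at a point of $Z$ are part of a coordinate system on $L_0$, even where $\hat x=0$. So $Z$ is a connected manifold with corners. Near $Z$, the function $g$ on $L_0$ has critical set $Z$ and has the form required in Lemma \ref{stalk}.

Let $L^s$, for $s\in[0,1]$, be defined near $Z$ by the formula for $L_1$ with $sg$ in place of $g$. Near $K$ we have $\gamma(\alpha)=0$ whenever $\rho_\alpha>0$, by (i). So the proof of Proposition \ref{spheres} shows that $L^s$ is Lagrangian in $X'_\vartheta$, and that $\lambda_1$ restricts to $s\,d(\inn p{dg}-g)$. Since $g$ vanishes to infinite order along $Z$, every $L^s$ is tangent to $L_0$ along $Z$. In a Weinstein chart it is therefore the graph of $dG_s$, where $G_s|_Z=0$ and $G_0=0$. For $s>0$ the critical set of $G_s$ is $Z$.

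The velocity field $W$ of the family satisfies $\lambda_1(W)=\inn p{dg}$. Cartan's formula then gives $i_Wd\lambda_1=-dg$ on $L_0$, that is, $\partial_sG_s|_{s=0}=g$. Hence $G_s/s$ is a deformation from $g$ to $G_1$ with constant critical set $Z$.

The coordinates $(\hat x,p)$ define a diffeomorphism $L_1\to L_0$. It preserves the unique spin structures, and along $Z$ it has the same derivative as the projection in the chart. So the spin hypothesis holds. Condition \eqref{agree} at $p_0=v$ gives $j=0$. We conclude that the Floer group is $H^i(Z,Z_+)$, where $Z_+$ is the preimage of $K_+=K(\{\gamma>0\})$.

Put $K_-=K(\{\gamma<0\})$ and $K_\partial=K\cap\{R_v=0\}$. The space $Z$ is $K\times S^1$ with the circles over $K_\partial$ collapsed. The section $\hat x=\sqrt{R_v}$ gives a splitting
\[
H^i(Z,Z_+)\cong H^i(K,K_+)\oplus H^{i-1}(K,K_+\cup K_\partial).
\]
The first summand is $\tilde H^{i-1}(\Lk(v)[\gamma>0])$. For the second, use Lefschetz duality on the $d$-manifold $K$, then Lemma \ref{faces}, and then Alexander duality in $\Lk(v)\cong S^{d-1}$:
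\begin{align*}
H^{i-1}(K,K_+\cup K_\partial)&\cong H_{d-i+1}(K,K_-)\cong\tilde H_{d-i}(\Lk(v)[\gamma<0])\\
&\cong\tilde H^{i-2}(\Lk(v)[\gamma\ge0]).
\end{align*}

\emph{Proof of (c).} Work in $X'_\vartheta$, with $L_0=L'_{v,\vartheta}(\vartheta)$ and $L_1=L'_{v',\vartheta'}(\vartheta)$. The latter has $\theta=dg$, where $g=\sum_{\alpha\ne v'}\gamma(\alpha)f_\alpha$. On $B_v\cap B_{v'}$ we have $\rho_v=\rho_{v'}=\bar\rho/2$ and $\hat x=\hat y=0$. So the spheres are disjoint unless $\tau$ is an edge. On this set $\partial_{v-v'}g=\gamma(v)$ by \eqref{dg}, so there are no points of weight $0$ unless $\gamma(v)=0$.

Suppose that both conditions hold. Then $\gamma(\alpha)\in\frac12+\Z$ for $\alpha\notin\tau$. By \eqref{crit}, $Z$ projects bijectively to the set $K$ of Lemma \ref{faces}(b). Near $K$ use the coordinates $q$ on $U_\tau$ and $\ell=(b_{v'}-b_v)/2$. There $g$ depends only on $q$, and the only non-zero $\rho_\alpha$ are $\rho_v=\bar\rho/2-\ell$ and $\rho_{v'}=\bar\rho/2+\ell$. Write the covector $\theta$ as $\theta'\cdot dq+\theta_1\,d\ell$. Then
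\begin{gather*}
\theta_1=\inn{v'-v}\theta,\qquad dp\wedge d\theta=dq\wedge d\theta'+d\ell\wedge d\theta_1,\\
\inn{\Theta-v}{d\theta}=(\tfrac12+\ell/\bar\rho)\,d\theta_1 .
\end{gather*}
By \eqref{gauge}, $X'_\vartheta$ is locally the symplectic product of the cotangent bundle with coordinates $(q,\theta')$ and the $4$-manifold
\[
x_1y_1=(\bar\rho/2-\ell)-(\bar\rho/2+\ell)e^{2\pi i\theta_1}.
\]
In this product
\begin{align*}
L_0&=\{\theta'=0\}\times\{\theta_1=0,\ y_1=\bar x_1\},\\
L_1&=\{\theta'=dg\}\times\{\theta_1=0,\ y_1=-\bar x_1\}.
\end{align*}
The second factors meet transversely at $x_1=y_1=0$. So again we may take $G=g-|x'|^2$, and the spin structures match because $Z$ is contractible. At the point $q=\ell=0$, condition \eqref{agree} holds for both spheres, since $\vartheta'=\vartheta$ on $\tau$. The two involutions are $\iota_+$ and $\iota_-$, so $j=1$ by \eqref{indices}. The Floer group is therefore $H^{i-1}(K,K(\{\gamma>0\}))$, which is the stated group by Lemma \ref{faces}.
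\end{proof}

\section{Homological mirror symmetry correspondence}

\begin{thm}\label{main}
For every $(A,\T,\nu)$ there is $t_0>0$ such that the following holds for $0<t<t_0$. Let $\phi\in\Z^A$, and let $\vartheta,\vartheta'$ be semi-integral at interior vertices $v,v'$. Then, for all $i\in\Z$ and $m\in M$, there are isomorphisms of abelian groups
\begin{align*}
HF^i(\sigma_\phi,L_{v,\vartheta})_m&\cong\Ext^i_{\check X}(\LL_{-\phi},\EE_{v,\vartheta})_m,\\
HF^i(L_{v,\vartheta},L_{v',\vartheta'})_m&\cong\Ext^i_{\check X}(\EE_{v,\vartheta},\EE_{v',\vartheta'})_m .
\end{align*}
\end{thm}

\begin{proof}
The groups $\Ext^i$ transform in the same way as the Floer groups in Lemma \ref{translate}, by \eqref{sheaf}. So we may assume that $\phi=0$ and $m=0$, and that $\vartheta,\vartheta'$ are normalized as in Proposition \ref{weightzero}.

The first $\Ext$ group is $H^i(D_v,\EE_{v,\vartheta})_0$. Since $-\vartheta(\alpha)-\frac12<0$ exactly when $\vartheta(\alpha)>0$, formula \eqref{toric} gives the group in Proposition \ref{weightzero}(a).

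For the second, let $\EE$ and $\EE'$ be the line bundles on $\check X$ which appear in \eqref{sheaf} before restriction. The resolution $\EE(-D_v)\to\EE$ of $\EE_{v,\vartheta}$ shows that the $\Ext$ groups are the hypercohomology of
\begin{equation}\label{koszul}
\EE^{-1}\otimes\EE'|_{D_{v'}}\longrightarrow\EE^{-1}\otimes\EE'(D_v)|_{D_{v'}},
\end{equation}
placed in degrees $0$ and $1$. The map is multiplication by the section defining $D_v$.

If $v'=v$, this map is zero, and the two terms are $\LL_{-\gamma}$ and $\LL_{-\gamma+\one_v}$. By \eqref{toric} they contribute $\tilde H^{i-1}(\Lk(v)[\gamma>0])$ and $\tilde H^{i-2}(\Lk(v)[\gamma\ge0])$. This is Proposition \ref{weightzero}(b).

If $v'\ne v$, the map is injective. It is an isomorphism unless $\tau=\{v,v'\}$ is an edge, in which case its cokernel is $\LL_a|_{D_\tau}$. With $c=\vartheta(v')$,
\[
a(v)=c+\tfrac12-\gamma(v),\qquad a(v')=c+\tfrac12,\qquad a(\alpha)=c-\gamma(\alpha)\quad(\alpha\notin\tau).
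\]
By \eqref{toric}, $H^{i-1}(D_\tau,\LL_a)_0$ vanishes unless $\gamma(v)=0$, and then it equals $\tilde H^{i-2}(\Lk(\tau)[\gamma>0])$. This is Proposition \ref{weightzero}(c).
\end{proof}

The same proof works with coefficients in any field.

\subsection{Consequences}
Let $n=3$, let $\T$ be unimodular, and let $\vartheta(v)=0$. The slopes of $\vartheta$ on the successive triangles around $v$ are the vertices of a closed polygon in $M_\R$. Let $h^{\rm even}$ be the sum of its positive winding numbers around points of $M$, and let $-h^{\rm odd}$ be the sum of the negative ones. By \cite[Theorem 7.4]{GM}, $h^{\rm even}$ and $h^{\rm odd}$ are the dimensions of the even and odd cohomology of $\EE_{v,\vartheta}$ over $\C$. Theorem \ref{main} therefore gives, for the spheres in $X$, the formula expected in \cite[Remark 6.8]{GM}.

\begin{cor}\label{winding}
For every such $\vartheta$,
\[
HF^1(\sigma_0,L_{v,\vartheta};\C)\cong\C^{h^{\rm odd}},\qquad HF^{\rm even}(\sigma_0,L_{v,\vartheta};\C)\cong\C^{h^{\rm even}}.
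\]
\end{cor}

We return to arbitrary $n$ and $\T$.

\begin{cor}\label{classify}
The spheres $L_{v,\vartheta}$ and $L_{v',\vartheta'}$ are Hamiltonian isotopic if and only if $\EE_{v,\vartheta}\cong\EE_{v',\vartheta'}$.
\end{cor}

\begin{proof}
Normalize as in Proposition \ref{weightzero}. The sheaves are isomorphic exactly when $v=v'$ and there is $m\in M$ with $\gamma(\alpha)=\inn m{\alpha-v}$ for all neighbours $\alpha$ of $v$. In that case we may assume $m=0$, by Lemma \ref{translate}. The model spheres then coincide, because $f_\alpha$ vanishes on $B_v$ when $\alpha\neq v$ is not a neighbour of $v$.

Conversely, isotopic spheres have non-zero Floer cohomology in two degrees that differ by $n$. For $v\ne v'$ the Floer cohomology lies in degrees $1,\dots,n-1$, so we must have $v=v'$. It then lies in degrees $0,\dots,n$, so it is non-zero in degrees $0$ and $n$. By Proposition \ref{weightzero}(b) and Lemma \ref{translate}, there are $m,m'\in M$ with $\inn{m'}{\alpha-v}\le\gamma(\alpha)\le\inn m{\alpha-v}$ for all neighbours $\alpha$. The vectors $\alpha-v$ span $N_\R$ positively, so $m=m'$.
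\end{proof}

\subsection{Examples}
The approach to Corollary \ref{winding} suggested in \cite{GM} rests on Conjecture 6.7 of that paper. It predicts that the mollified support function gives transverse intersections, and that their number is $h^{\rm even}+h^{\rm odd}$. The next two examples show its limits.

\begin{ex}\label{saddle}
Let $P$ be the hexagon with vertices $\pm(1,0)$, $\pm(1,1)$, $\pm(0,1)$, subdivided at $v=0$. Let $\vartheta$ take the values $\frac12$ and $-\frac12$ alternately on the six vertices. Its piecewise linear extension is odd, and invariant under a rotation of order three. Mollify it using an invariant inner product. The result has a critical point at the origin by invariance, and its Hessian there is zero by oddness. So for this inner product the intersection is not transverse, however small the radius of the mollifier. Theorem \ref{main} still applies, and gives $HF^*(\sigma_0,L_{v,\vartheta})_0\cong\Z^2$ in degree $1$.
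\end{ex}

\begin{ex}\label{torsion}
Let $N=\Z^n/\Z(1,\dots,1)$ and $P=\{\max p_i-\min p_i\le1\}$. The lattice points of $P$ are $0$ and the indicator vectors $\alpha_S$ of the non-empty proper subsets $S\subset\{1,\dots,n\}$. The convex function $\nu=\sum_{i<j}|p_i-p_j|$ defines a unimodular triangulation, whose maximal simplices consist of $0$ and a maximal chain of subsets. Here $V$ is the canonical bundle of the permutohedral variety, and $\Lk(0)$ is the barycentric subdivision of the boundary of a simplex with $n$ vertices.

Let $\Delta$ be any subcomplex of that boundary. Put $\vartheta(0)=0$, put $\vartheta(\alpha_S)=\frac12$ for $S\in\Delta$, and put $\vartheta(\alpha_S)=-\frac12$ otherwise. Then
\[
HF^i(\sigma_0,L_{0,\vartheta})_0\cong\tilde H^{i-1}(\Delta;\Z).
\]
So the cohomology of every finite complex occurs as a summand of one of these Floer groups. For $n\ge6$ we may take for $\Delta$ the six-vertex real projective plane, and obtain a summand $\Z/2$. Every sphere which is Hamiltonian isotopic to $L_{0,\vartheta}$ and transverse to $\sigma_0$ then meets it in at least $\dim_\C H^*(D_0,\EE_{0,\vartheta}\otimes\C)+2$ points.
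\end{ex}

\end{document}
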